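\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Inclusion relations for Wiener amalgam spaces]
{A short proof of the inclusion relations between Wiener amalgam and some classical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Wu, Yang and Zhao determined when the Wiener amalgam space $W_{p,q}^s$ contains, or is contained in, the Besov space $B_{p,q}$, the local Hardy space $h_p$, or the Lebesgue space $L_p$. We prove their three theorems directly, for all exponents and with all endpoints. The proof needs no modulation spaces, atomic decomposition, localization principle or interpolation of function spaces. It also covers the Besov spaces $B_{p,r}$ with arbitrary $r$.
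\end{abstract}

\maketitle

\section{INTRODUCTION}

An amalgam norm measures separately the local behavior of a function and its decay at infinity. The idea is due to Wiener, and the general theory to Feichtinger \cite{Fei}. In the space $W_{p,q}^s$, the local norm is a weighted $L_q$ norm of the Fourier transform and the global norm is that of $L_p$. This space is thus tied to a partition of the frequencies into unit cubes, whereas Besov and Hardy spaces are tied to dyadic annuli.

The two partitions were first compared in the setting of modulation spaces; see \cite{ST,Toft,WH} for Besov spaces, \cite{KMT} for local Hardy spaces and \cite{KS} for Sobolev spaces. For Wiener amalgam spaces, Cunanan, Kobayashi and Sugimoto \cite{CKS} treated $1\le p,q\le\infty$ apart from some endpoints. The complete answer was found by Guo, Wu, Yang and Zhao \cite{GWYZ}, and it has since been applied to multilinear pseudo-differential operators \cite{KaMT}.

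With $\vee$ and $\wedge$ standing for maximum and minimum, the critical exponents are
\begin{align*}
\alpha=\alpha(p,q)&=0\vee n(1-1/p-1/q)\vee n(1/2-1/q),\\
\beta=\beta(p,q)&=0\wedge n(1-1/p-1/q)\wedge n(1/2-1/q).
\end{align*}
For Besov spaces, the result of \cite{GWYZ} reads as follows.

\medskip
\noindent\textbf{Theorem A} (cf. \cite[Theorem 1.1]{GWYZ}).
For $0<p,q\le\infty$, the inclusion $W_{p,q}^s\subset B_{p,q}$ holds exactly when $s>\alpha$, or $s=\alpha$ and $p\le q$. The inclusion $B_{p,q}\subset W_{p,q}^s$ holds exactly when $s<\beta$, or $s=\beta$ and $q\le p$.
\medskip

The aim of this paper is to give a short proof of all three main theorems of \cite{GWYZ}. It helps to free the last index of the Besov space, so we prove Theorem A as the case $r=q$ of our first statement. The other two statements are Theorems 1.2 and 1.3 of \cite{GWYZ}.

\begin{theorem}\label{thm:B}
Suppose that $0<p,q,r\le\infty$ and $s\in\mathbb R$.
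\begin{enumerate}
\item $W_{p,q}^s\subset B_{p,r}$ if and only if $s>\alpha$, or $s=\alpha$ and $r\ge p\vee q$.
\item $B_{p,r}\subset W_{p,q}^s$ if and only if $s<\beta$, or $s=\beta$ and $r\le p\wedge q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:h}
Suppose that $0<p<\infty$, $0<q\le\infty$ and $s\in\mathbb R$.
\begin{enumerate}
\item $W_{p,q}^s\subset h_p$ if and only if $s>\alpha$, or $s=\alpha$ and $q\le p\vee2$.
\item $h_p\subset W_{p,q}^s$ if and only if $s<\beta$, or $s=\beta$ and $q\ge p\wedge2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:L}
Suppose that $0<q\le\infty$ and $s\in\mathbb R$.
\begin{enumerate}
\item $W_{1,q}^s\subset L_1$ if and only if $s>\alpha(1,q)$, or $s=\alpha(1,q)$ and $q\le2$.
\item $W_{\infty,q}^s\subset L_\infty$ if and only if $s>\alpha(\infty,q)$, or $s=\alpha(\infty,q)$ and $q\le1$.
\item $L_1\subset W_{1,q}^s$ if and only if $s<\beta(1,q)$, or $s=\beta(1,q)$ and $q=\infty$.
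\item $L_\infty\subset W_{\infty,q}^s$ if and only if $s<\beta(\infty,q)$, or $s=\beta(\infty,q)$ and $q\ge2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The proof in \cite{GWYZ} starts from the sharp embeddings of modulation spaces and from the theorems of \cite{CKS}. It adds localization principles for Triebel--Lizorkin and amalgam spaces, a convolution relation, and the atomic decomposition of $h_p$, and then fills in the regions of the $(1/p,1/q)$-plane by interpolation. We use none of these. Our argument has three steps.

(i) On one dyadic annulus, the Hausdorff--Young and H\"older inequalities (and Nikol'skii's, if $p<1$) compare $W_{p,q}$ with $L_p$. Summing over the annuli by Minkowski's inequality gives the sufficiency in Theorem \ref{thm:B}.

(ii) The main endpoint for $h_p$ follows from a rearrangement inequality, applied with the position of the window held fixed.

(iii) One construction, a trigonometric polynomial multiplied by the window, gives the necessity in both halves of Theorem \ref{thm:B}. Since $r$ is free, the necessity in Theorem \ref{thm:h} is then immediate.

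Lu \cite{Lu} extended the results of \cite{GWYZ} in several directions, building on that paper. Theorems 7 and 8 of \cite{Lu} give part (1) of Theorem \ref{thm:B} when $q\le r\vee2$ or $p\ge r\wedge2$, and part (2) when $q\ge r\wedge2$ or $p\le r\vee2$. These restrictions do not arise here.
\end{remark}

\begin{remark}
The individual tools are known. Lemma \ref{lem:max} adapts Peetre's maximal function \cite{Peetre} and the absorption argument of Str\"omberg and Torchinsky (see \cite{Rychkov}); for independence of the window in the quasi-Banach range, see \cite{GS}. Lemma \ref{lem:J} is a form of Jawerth's embedding \cite{Jawerth}, and the idea of proving it by rearrangement is Vyb\'iral's \cite{Vybiral}. Passing from such an embedding to a Hardy--Littlewood inequality for the Fourier transform is classical, and Section 5.1 does this under a window. For Lemma \ref{lem:HY}, compare \cite{CKS}.

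From \cite{GWYZ} we keep the use of H\"older's inequality on an annulus, the reduction of $W_{p,2}\subset h_p$ to a local $L_2$ estimate, random signs, and the idea of testing on sums of dyadic pieces with and without translations (see also \cite{Lu}). The flat polynomials in Lemma \ref{lem:P} are those of Rudin and Shapiro \cite{Rudin}.
\end{remark}

Section 2 fixes the notation, lists the textbook facts that we quote, and proves two lemmas. Section 3 describes $W_{p,q}^s$ through its dyadic pieces. Theorems \ref{thm:B}, \ref{thm:h} and \ref{thm:L} are proved in Sections 4, 5 and 6, respectively.

\section{PRELIMINARIES}

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on $n$, the exponents and the fixed auxiliary functions, and $X\sim Y$ if also $Y\lesssim X$. An inclusion of spaces means a continuous embedding. The quasi-norm of $L_p$ is $\|\cdot\|_p$, the exponent conjugate to $p\ge1$ is $p'$, and $\langle x\rangle=(1+|x|^2)^{1/2}$, $t_+=t\vee0$. The Fourier transform is $\mathscr Ff(\xi)=\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, and the \emph{spectrum} of $f$ is the support of $\hat f$. The pairing $\langle f,g\rangle$ of $\mathscr S'$ and $\mathscr S$ extends $\int f\bar g$.

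Let $T_xf=f(\cdot-x)$ and $M_\xi f(y)=e^{2\pi iy\cdot\xi}f(y)$. The short-time Fourier transform of $f\in\mathscr S'$ with window $\phi\in\mathscr S$ is
\[
V_\phi f(x,\xi)=\langle f,M_\xi T_x\phi\rangle=\mathscr F\big(f\,\overline{T_x\phi}\big)(\xi).
\]
It is continuous and grows at most polynomially. The map $g\mapsto V_\phi g$ is continuous from $\mathscr S(\mathbb R^n)$ to $\mathscr S(\mathbb R^{2n})$, and
\begin{equation}\label{moyal}
\|\phi\|_2^2\,\langle f,g\rangle=\int_{\mathbb R^{2n}}V_\phi f\,\overline{V_\phi g}
\qquad(f\in\mathscr S',\ g\in\mathscr S);
\end{equation}
see \cite[Section 11.2]{Gro}.

\begin{definition}
For $0<p,q\le\infty$, $s\in\mathbb R$ and a function $U$ on $\mathbb R^{2n}$, put
\[
\|U\|_{p,q,s}=\big\|\,\|\langle\xi\rangle^sU(x,\xi)\|_{L_q(d\xi)}\big\|_{L_p(dx)}.
\]
Fix $\phi\ne0$. The space $W_{p,q}^s$ is the set of $f\in\mathscr S'$ with $\|f\|_{W_{p,q}^s}=\|V_\phi f\|_{p,q,s}<\infty$.
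\end{definition}

Take a real $\varphi\in C_c^\infty(B(0,3/2))$ with $\varphi=1$ on $B(0,4/3)$. Put $S_j=\mathscr F^{-1}\varphi(2^{-j}\cdot)\mathscr F$, $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. The Besov space $B_{p,r}^s$ is defined by the quasi-norm
\[
\|f\|_{B_{p,r}^s}=\big\|\{2^{js}\|\Delta_jf\|_p\}_{j\ge0}\big\|_{l_r}.
\]
In both scales we omit the superscript $s=0$. Clearly $B_{p,r_1}^{s_1}\subset B_{p,r_2}^{s_2}$ if $s_1>s_2$, or if $s_1=s_2$ and $r_1\le r_2$.

For $0<p<\infty$, the local Hardy space $h_p$ is defined by
\[
\|f\|_{h_p}=\|\mathcal M_\kappa f\|_p,\qquad
\mathcal M_\kappa f=\sup_{0<t\le1}|t^{-n}\kappa(\cdot/t)*f|,
\]
where $\kappa\in\mathscr S$ and $\int\kappa\ne0$. Different $\kappa$ give equivalent quasi-norms, $h_1\subset L_1$, and $h_p=L_p$ for $p>1$ \cite{Goldberg}. Moreover, $\|f\|_{h_p}\sim\|(\sum_j|\Delta_jf|^2)^{1/2}\|_p$ \cite[Section 2.5.8]{Triebel}. By Minkowski's inequality
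\begin{equation}\label{mink}
\big\|\,\|U\|_{L_u(d\mu)}\big\|_{L_v(d\nu)}\le\big\|\,\|U\|_{L_v(d\nu)}\big\|_{L_u(d\mu)}
\qquad(0<u\le v\le\infty),
\end{equation}
this gives the first of the following chains. The second comes from the triangle and Young inequalities:
\begin{equation}\label{chain}
B_{p,p\wedge2}\subset h_p\subset B_{p,p\vee2}\quad(0<p<\infty),\qquad
B_{p,1}\subset L_p\subset B_{p,\infty}\quad(1\le p\le\infty).
\end{equation}

We quote only three further results: the Hausdorff--Young inequality $\|\hat f\|_{u'}\le\|f\|_u$ for $1\le u\le2$, the $L_2$ boundedness of the Hardy--Littlewood maximal operator, and Khinchin's inequality $\mathbb E|\sum\epsilon_jc_j|\sim(\sum|c_j|^2)^{1/2}$ for independent uniform signs $\epsilon_j$.

The first lemma allows the window to vary from point to point.

\begin{lemma}\label{lem:max}
Let $0<p,q\le\infty$, $s\in\mathbb R$, $\theta=p\wedge q\wedge1$ and $N>|s|+2n/\theta$. Fix $\phi\in\mathscr S\setminus\{0\}$, and for $f\in\mathscr S'$ put
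\[
V_N^*f(z)=\sup_{w\in\mathbb R^{2n}}\langle z-w\rangle^{-N}|V_\phi f(w)|.
\]
\begin{enumerate}
\item $|V_\eta f|\lesssim V_N^*f$ pointwise, uniformly for $\eta$ in a bounded subset of $\mathscr S$.
\item $\|V_N^*f\|_{p,q,s}\lesssim\|V_\phi f\|_{p,q,s}$.
\end{enumerate}
Consequently $W_{p,q}^s$ does not depend on the window, and
\begin{equation}\label{mono}
W_{p,q}\subset W_{p,v}\qquad(q\le v\le\infty).
\end{equation}
\end{lemma}

\begin{proof}
Write $U=|V_\phi f|$. For $z=(x,\xi)$ and $g=M_\xi T_x\eta$ we have $|V_\phi g(w)|=|V_\phi\eta(w-z)|$. Hence \eqref{moyal} gives, for every $L>0$,
\begin{equation}\label{conv}
|V_\eta f(z)|\le C_L\int U(w)\langle z-w\rangle^{-L}dw.
\end{equation}
The choice $L=N+2n+1$ proves (1).

For (2), assume that $\|U\|_{p,q,s}<\infty$. By \eqref{conv} with $\eta=\phi$ and the inequality $\langle z-w\rangle\lesssim\langle z-z'\rangle\langle z'-w\rangle$,
\[
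V_L^*f\le C_L\,U*\langle\cdot\rangle^{-L}\le C_L(V_L^*f)^{1-\theta}\big(U^\theta*\langle\cdot\rangle^{-L\theta}\big).
\]
If $U(w)=O(\langle w\rangle^L)$, then $V_L^*f$ is finite, and therefore
\begin{equation}\label{absorb}
U^\theta\le(V_L^*f)^\theta\le C_L\,U^\theta*\langle\cdot\rangle^{-L\theta}.
\end{equation}
This growth condition holds for some $L\ge N$, depending on $f$. Since $(L-|s|)\theta>2n$, H\"older's inequality bounds the right side of \eqref{absorb} at $z$ by a multiple of $\langle z\rangle^{|s|\theta}\|U\|_{p,q,s}^\theta$. So $U(z)=O(\langle z\rangle^{|s|})$, and \eqref{absorb} holds with $L=N$.

Now apply the norm $\|\cdot\|_{p/\theta,q/\theta,s\theta}$ to \eqref{absorb}. Translation by $w$ increases this norm by a factor $O(\langle w\rangle^{|s|\theta})$, and $\langle w\rangle^{(|s|-N)\theta}$ is integrable. This proves (2).

Finally, $U(x,\xi)\lesssim V_N^*f(x,\xi')$ for $|\xi-\xi'|\le1$. Thus $\|U(x,\cdot)\|_v\lesssim\|V_N^*f(x,\cdot)\|_q$ for $v=q$ and $v=\infty$, and by H\"older's inequality for all $v$ in between. Together with (2), this gives \eqref{mono}.
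\end{proof}

The second lemma takes the place of atoms. With only one nonzero term, it is Nikol'skii's inequality.

\begin{lemma}\label{lem:J}
Let $0<p<u<\infty$. If $f_j\in\mathscr S$ has spectrum in $B(0,2^{j+1})$ for each $j\ge0$, then
\[
\big\|\{2^{jn(1/u-1/p)}\|f_j\|_u\}_j\big\|_{l_p}\lesssim\big\|\sup_j|f_j|\big\|_p.
\]
\end{lemma}

\begin{proof}
Let $\omega$ be the nonincreasing rearrangement of $\sup_j|f_j|$ on $(0,\infty)$. From $f_j=S_{j+1}f_j$ we get $\|\nabla f_j\|_\infty\lesssim2^j\|f_j\|_\infty$. So $|f_j|\ge\frac12\|f_j\|_\infty$ on a ball of measure greater than $t_j=c2^{-jn}$, where $c>0$ is a fixed constant. It follows that $\|f_j\|_\infty\le2\omega(t_j)$. The rearrangement of $f_j$ is also at most $\omega$. With $k$ running over integers, we obtain
\[
\|f_j\|_u^u\le t_j\big(2\omega(t_j)\big)^u+\int_{t_j}^\infty\omega(t)^udt\lesssim\sum_{k\le j}t_k\,\omega(t_k)^u.
\]
Raise this to the power $p/u<1$ and sum a geometric series:
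\[
\sum_{j\ge0}t_j^{1-p/u}\|f_j\|_u^p
\lesssim\sum_{k\in\mathbb Z}t_k^{p/u}\omega(t_k)^p\sum_{j\ge k}t_j^{1-p/u}
\lesssim\sum_{k\in\mathbb Z}t_k\,\omega(t_k)^p
\lesssim\int_0^\infty\omega(t)^pdt.\qedhere
\]
\end{proof}

\section{Characterization by dyadic decomposition}

From now on we use one window $\phi$ and write $V=V_\phi$. We choose it so that $\|\phi\|_2=1$ and $\hat\phi\in C_c^\infty(B(0,\frac1{10n}))$ is even and nonnegative. Then $\phi$ is real and even, $\phi>0$ on $[-1,1]^n$, and
\begin{equation}\label{local}
Vf(x,\xi)=0\quad\text{if $\hat f$ vanishes on }B(\xi,1/10).
\end{equation}
Set $a=p\vee2$ and $b=p\wedge2$. In this notation
\begin{equation}\label{ab}
\alpha=n(1/a'-1/q)_+,\qquad\beta=-n(1/q+1/b-1)_+.
\end{equation}

\begin{lemma}\label{lem:HY}
Let $0<p,q\le\infty$.
\begin{enumerate}
\item If $q\le a'$, every $f\in W_{p,q}$ is locally in $L_2$, and $\|f\|_p\lesssim\|f\|_{W_{p,q}}$.
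\item If $p\ge1$ and $q\ge b'$, then $L_p\subset W_{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{mono} we may take $q=a'$ in (1) and $q=b'$ in (2). The Hausdorff--Young inequality gives, respectively,
\[
\|fT_x\phi\|_a\le\|Vf(x,\cdot)\|_{a'},\qquad\|Vf(x,\cdot)\|_{b'}\le\|fT_x\phi\|_b.
\]
In particular, $f$ is locally in $L_a$ in case (1). Now take $L_p$ quasi-norms in $x$. It remains to note that \eqref{mink}, applied to $f(x+y)\phi(y)$, yields
\[
\|\phi\|_a\|f\|_p\le\big\|\,\|fT_x\phi\|_a\big\|_{L_p(dx)},\qquad
\big\|\,\|fT_x\phi\|_b\big\|_{L_p(dx)}\le\|\phi\|_b\|f\|_p.\qedhere
\]
\end{proof}

The exponents $\alpha$ and $\beta$ measure the loss on a single annulus.

\begin{proposition}\label{prop:one}
For $0<p,q\le\infty$, $f\in\mathscr S'$ and $j\ge0$,
\[
2^{j\beta}\|\Delta_jf\|_{W_{p,q}}\lesssim\|\Delta_jf\|_p\lesssim2^{j\alpha}\|\Delta_jf\|_{W_{p,q}}.
\]
\end{proposition}

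\begin{proof}
Let $g=\Delta_jf$. The function $gT_x\phi$ is in $\mathscr S$, and its Fourier transform $Vg(x,\cdot)$ is supported in $B(0,2^{j+1})$. By H\"older's inequality,
\begin{equation}\label{holder}
\|g\|_{W_{p,u}}\lesssim2^{jn(1/u-1/v)}\|g\|_{W_{p,v}}\qquad(u\le v).
\end{equation}
Lemma \ref{lem:HY}(1) and \eqref{holder} with $(u,v)=(q\wedge a',q)$ give the right inequality. For $p\ge1$, Lemma \ref{lem:HY}(2) and \eqref{holder} with $(u,v)=(q,q\vee b')$ give the left one. For $p<1$, Lemma \ref{lem:J} with a single term shows that
\[
|Vg(x,\xi)|\le\|gT_x\phi\|_1\lesssim2^{jn(1/p-1)}\|gT_x\phi\|_p.
\]
Hence $\|g\|_{W_{p,\infty}}\lesssim2^{jn(1/p-1)}\|g\|_p$ by Fubini's theorem, and \eqref{holder} with $(u,v)=(q,\infty)$ finishes the proof.
\end{proof}

The next proposition puts the annuli together.

\begin{proposition}\label{prop:sum}
For $0<p,q\le\infty$, $s\in\mathbb R$ and $f\in\mathscr S'$,
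\[
\big\|\{2^{js}\|\Delta_jf\|_{W_{p,q}}\}_j\big\|_{l_{p\vee q}}
\lesssim\|f\|_{W_{p,q}^s}\lesssim
\big\|\{2^{js}\|\Delta_jf\|_{W_{p,q}}\}_j\big\|_{l_{p\wedge q}}.
\]
\end{proposition}

\begin{proof}
Let $E_0=\{|\xi|\le2\}$ and $E_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$ for $j\ge1$. No point lies in more than three of these sets. By \eqref{local}, $V\Delta_jf(x,\cdot)$ is supported in $E_j$, and $Vf=\sum_jV\Delta_jf$.

If $\psi_j$ is the symbol of $\Delta_j$, then $V\Delta_jf(x,\xi)=V_\eta f(x,\xi)$ with $\hat\eta=\psi_j(\cdot+\xi)\hat\phi$. Each derivative of $\psi_j$ is bounded uniformly in $j$, so these windows $\eta$ form a bounded subset of $\mathscr S$. By Lemma \ref{lem:max}(1), $|V\Delta_jf(x,\xi)|\lesssim\chi_{E_j}(\xi)V_N^*f(x,\xi)$. These facts and Lemma \ref{lem:max}(2) give
\[
\|f\|_{W_{p,q}^s}\sim\Big\|\,\big\|\{2^{js}\|V\Delta_jf(x,\cdot)\|_q\}_j\big\|_{l_q}\Big\|_{L_p(dx)}.
\]
Now use $l_{p\wedge q}\subset l_q\subset l_{p\vee q}$ and \eqref{mink}.
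\end{proof}

\section{Inclusion relations between $W_{p,q}^s$ and $B_{p,r}$}

We now prove Theorem \ref{thm:B}.

\subsection{Sufficiency}
Propositions \ref{prop:one} and \ref{prop:sum} give
\[
W_{p,q}^s\subset B_{p,p\vee q}^{s-\alpha},\qquad B_{p,p\wedge q}^{s-\beta}\subset W_{p,q}^s.
\]
Under the conditions in (1) we have $B_{p,p\vee q}^{s-\alpha}\subset B_{p,r}$, and under those in (2) we have $B_{p,r}\subset B_{p,p\wedge q}^{s-\beta}$.

\subsection{Necessity}
Each of the three numbers in the definitions of $\alpha$ and $\beta$ is attained by a classical trigonometric polynomial. Let $e_1=(1,0,\dots,0)$.

\begin{lemma}\label{lem:P}
Let $\gamma$ be one of $0$, $n(1-1/p-1/q)$ and $n(1/2-1/q)$. There are $j_0\ge3$ and trigonometric polynomials $P_j$ on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$, $j\ge j_0$, with frequencies in $B(2^je_1,2^j/8)$, such that
\[
\|P_j\|_{L_p(\mathbb T^n)}=1,\qquad\|\hat P_j\|_{l_q}\sim2^{-j\gamma}.
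\]
For $\gamma=n(1-1/p-1/q)$, the coefficients can be taken nonnegative.
\end{lemma}

\begin{proof}
Fix an integer $m>1/p$. For $K=2^l$, $l\ge0$, we first find a polynomial $Q$ in one variable, with frequencies in $[0,mK)$, such that
\[
\|Q\|_{L_p(\mathbb T)}\sim K^{\gamma/n}\|\hat Q\|_{l_q}>0.
\]
In the first case take $Q=1$.

In the second case take $Q=D^m$, where $D(t)=\sum_{k=0}^{K-1}e^{2\pi ikt}$. For $|t|\le1/2$ we have $|D(t)|\le K\wedge|t|^{-1}$, and for $|t|\le1/(2K)$ we have $|D(t)|\gtrsim K$. So $\|Q\|_p\sim K^{m-1/p}$. The coefficients of $Q$ lie in $[0,K^{m-1}]$, their sum is $K^m$, and at most $mK$ of them are nonzero. Hence at least $K/2$ of them exceed $K^{m-1}/(2m)$, and $\|\hat Q\|_{l_q}\sim K^{m-1+1/q}$.

In the third case take the Rudin--Shapiro polynomial $Q=R_l^+$, where
\[
R_0^\pm=1,\qquad R_{l+1}^\pm(t)=R_l^+(t)\pm e^{2\pi i2^lt}R_l^-(t).
\]
By induction, $R_l^\pm$ has frequencies $0,\dots,K-1$ and coefficients $\pm1$, and $|R_l^+|^2+|R_l^-|^2=2K$. So $\|\hat Q\|_{l_q}=K^{1/q}$ and $\|Q\|_\infty\sim\|Q\|_2=K^{1/2}$. Therefore $\|Q\|_p\sim K^{1/2}$ for every $p$; when $p<2$, use $\|Q\|_2^2\le\|Q\|_\infty^{2-p}\|Q\|_p^p$.

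Finally, choose $j_0$ with $2^{j_0}\ge8m\sqrt n$, take $K=2^{j-j_0}$, and let $P_j$ be the function $e^{2\pi i2^jx_1}Q(x_1)\cdots Q(x_n)$ divided by its $L_p(\mathbb T^n)$ quasi-norm.
\end{proof}

Put $g_j=P_j\phi$. We add $J$ of these functions, either at one place or at $J$ different places. For $I=\{j_0,\dots,j_0+J-1\}$ and arbitrary signs $\epsilon_j$, let
\[
F_J=\sum_{j\in I}\epsilon_jg_j,\qquad G_J=\sum_{j\in I}T_{je_1}g_j.
\]

\begin{proposition}\label{prop:test}
Uniformly in $j$, $J$ and the signs,
\begin{gather}
\|g_j\|_{B_{p,r}}=\|g_j\|_p\sim1,\qquad\|g_j\|_{W_{p,q}^s}\sim2^{j(s-\gamma)},\label{test1}\\
\|F_J\|_{B_{p,r}}=\|G_J\|_{B_{p,r}}\sim J^{1/r},\quad
\|F_J\|_{W_{p,q}^\gamma}\sim J^{1/q},\quad
\|G_J\|_{W_{p,q}^\gamma}\sim J^{1/p}.\label{test2}
\end{gather}
\end{proposition}

\begin{proof}
Since $\|\{\phi(x+k)\}_{k\in\mathbb Z^n}\|_{l_p}\sim1$ uniformly in $x$, periodicity gives $\|g_j\|_p\sim1$. The spectrum of $g_j$ lies in $\{\frac34 2^j\le|\xi|\le\frac54 2^j\}$, so $\Delta_jg_j=g_j$ and $\Delta_ig_j=0$ for $i\ne j$. This gives all the Besov quasi-norms.

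Next,
\[
Vg_j(x,\xi)=\sum_k\hat P_j(k)\,V\phi(x,\xi-k),\qquad|VT_yg_j(x,\xi)|=|Vg_j(x-y,\xi)|.
\]
The function $V\phi(x,\cdot)$ is supported in $B(0,1/5)$, and distinct $P_j$ have no common frequency. So all the terms, for all $j$ and $k$, have disjoint supports in $\xi$. Put $H(x)=\|V\phi(x,\cdot)\|_q$. For any finite sum $f=\sum_j\epsilon_jT_{y_j}g_j$ we conclude that
\begin{equation}\label{H}
\|\langle\cdot\rangle^sVf(x,\cdot)\|_q\sim\big\|\{2^{j(s-\gamma)}H(x-y_j)\}_j\big\|_{l_q}.
\end{equation}
Here $H$ decreases rapidly, and $H\gtrsim1$ near the origin because $V\phi(0,0)=1$.

Taking all $y_j=0$ gives the claims for $g_j$ and $F_J$. For $G_J$ and $s=\gamma$, the right side of \eqref{H} is $\gtrsim1$ on $J$ disjoint balls of a fixed radius. For every $L$ it is also at most $C_L\max_{j\in I}\langle x-je_1\rangle^{-L}$. Its $L_p$ quasi-norm is therefore comparable to $J^{1/p}$.
\end{proof}

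\textbf{Necessity for $W_{p,q}^s\subset B_{p,r}$.}
Take $\gamma=\alpha$. By \eqref{test1}, $1\lesssim2^{j(s-\alpha)}$ for all $j\ge j_0$, so $s\ge\alpha$. If $s=\alpha$, then \eqref{test2} gives $J^{1/r}\lesssim J^{1/q}\wedge J^{1/p}$ for all $J$, so $r\ge p\vee q$.

\medskip

\textbf{Necessity for $B_{p,r}\subset W_{p,q}^s$.}
Take $\gamma=\beta$. Now $2^{j(s-\beta)}\lesssim1$, so $s\le\beta$. If $s=\beta$, then $J^{1/q}\vee J^{1/p}\lesssim J^{1/r}$, so $r\le p\wedge q$. \qed

\section{Inclusion relations between $W_{p,q}^s$ and $h_p$}

This section contains the proof of Theorem \ref{thm:h}.

\subsection{Sufficiency}
The cases $s>\alpha$ and $s<\beta$ follow from Theorem \ref{thm:B} and \eqref{chain}. We treat the two endpoints.

\medskip

\textbf{Sufficiency for $h_p\subset W_{p,q}^\beta$, where $q\ge p\wedge2$.}
If $\beta=0$, then $p\ge1$ and $q\ge b'$ by \eqref{ab}. So $h_p\subset L_p\subset W_{p,q}$ by Lemma \ref{lem:HY}(2).

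If $\beta<0$, then $1/q+1/b>1$. Together with $q\ge b$, this forces $b=p<2$. Thus $p\le q$ and $\beta=n(1-1/p-1/q)$. Choose $u\in[1,2]$ with $u>p$ and $u'\ge q$: take $u=1$ if $p<1$, and $u$ slightly larger than $p$ otherwise.

Fix $x$ and put $f_j=(S_jf)\,T_x\phi$. This is a Schwartz function with spectrum in $B(0,2^{j+1})$, and $|f_j|\le(\mathcal M_\kappa f)|T_x\phi|$ for $\kappa=\mathscr F^{-1}\varphi$. By \eqref{local}, $Vf(x,\cdot)=\hat f_j$ on $B(0,2^j)$. The H\"older and Hausdorff--Young inequalities give
\[
2^{j\beta}\|Vf(x,\cdot)\|_{L_q(B(0,2^j))}
\lesssim2^{j\beta+jn(1/q-1/u')}\|\hat f_j\|_{u'}
\le2^{jn(1/u-1/p)}\|f_j\|_u.
\]
Using $l_p\subset l_q$ and Lemma \ref{lem:J}, we obtain
\[
\|\langle\cdot\rangle^\beta Vf(x,\cdot)\|_q
\lesssim\big\|\{2^{jn(1/u-1/p)}\|f_j\|_u\}_j\big\|_{l_p}
\lesssim\|(\mathcal M_\kappa f)\,T_x\phi\|_p.
\]
Integrating the $p$th power in $x$ gives $\|f\|_{W_{p,q}^\beta}\lesssim\|\phi\|_p\|f\|_{h_p}$.

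\medskip

\textbf{Sufficiency for $W_{p,q}^\alpha\subset h_p$, where $q\le p\vee2$.}
First let $p\le2$. Then $\alpha=0$, and by \eqref{mono} we may take $q=2$. Choose $\kappa\in C_c^\infty(B(0,1/2))$ with $\int\kappa=1$. On $B(x,1/2)$, the function $\mathcal M_\kappa f$ is at most a constant times the Hardy--Littlewood maximal function of $f\chi_{B(x,1)}$. Hence
\[
\|\mathcal M_\kappa f\|_{L_p(B(x,1/2))}
\lesssim\|\mathcal M_\kappa f\|_{L_2(B(x,1/2))}
\lesssim\|fT_x\phi\|_2=\|Vf(x,\cdot)\|_2.
\]
Taking $L_p$ quasi-norms in $x$ gives $\|f\|_{h_p}\lesssim\|f\|_{W_{p,2}}$.

Now let $p>2$, so that $h_p=L_p$. If $q<1$, then $\alpha=0$ and Lemma \ref{lem:HY}(1) applies. If $1\le q\le p$, then $q'\ge p'$ and $\beta(p',q')=-\alpha$, so the inclusion proved above reads $L_{p'}\subset W_{p',q'}^{-\alpha}$. By \eqref{moyal} and H\"older's inequality,
\[
|\langle f,g\rangle|\le\|f\|_{W_{p,q}^\alpha}\|g\|_{W_{p',q'}^{-\alpha}}
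\lesssim\|f\|_{W_{p,q}^\alpha}\|g\|_{p'}\qquad(g\in\mathscr S).
\]
Thus $f\in L_p$ and $\|f\|_p\lesssim\|f\|_{W_{p,q}^\alpha}$.

\subsection{Necessity}
If $W_{p,q}^s\subset h_p$, then $W_{p,q}^s\subset B_{p,p\vee2}$ by \eqref{chain}. Theorem \ref{thm:B}(1) gives $s\ge\alpha$, with equality only if $q\le p\vee2$.

If $h_p\subset W_{p,q}^s$, then $B_{p,p\wedge2}\subset W_{p,q}^s$. Theorem \ref{thm:B}(2) gives $s\le\beta$, with equality only if $q\ge p\wedge2$. \qed

\section{Inclusion relations between $W_{p,q}^s$ and $L_p$ for $p=1,\infty$}

We finish with Theorem \ref{thm:L}. By Theorem \ref{thm:B} and \eqref{chain}, the inclusion $W_{p,q}^s\subset L_p$ holds for $s>\alpha$ and fails for $s<\alpha$. Likewise, $L_p\subset W_{p,q}^s$ holds for $s<\beta$ and fails for $s>\beta$. In the four endpoint cases listed in the theorem, the critical exponent is $0$ and the inclusion is Lemma \ref{lem:HY}. It remains to exclude the other values of $q$ at the critical exponent.

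\medskip

\textbf{Proof for Statement (1).}
Suppose that $\|f\|_1\lesssim\|f\|_{W_{1,q}^{\alpha(1,q)}}$ for all $f\in\mathscr S$. Apply Proposition \ref{prop:test} with $p=1$, $\gamma=\alpha(1,q)$ and random signs. By \eqref{mink} and Khinchin's inequality,
\[
J^{1/2}\sim\Big(\sum_{j\in I}\|g_j\|_1^2\Big)^{1/2}
\le\Big\|\Big(\sum_{j\in I}|g_j|^2\Big)^{1/2}\Big\|_1
\sim\mathbb E\|F_J\|_1\lesssim J^{1/q}.
\]
Hence $q\le2$.

\medskip

\textbf{Proof for Statement (2).}
Let $q>1$, so that $\alpha(\infty,q)=n(1-1/q)$. Take $p=\infty$ and this value of $\gamma$ in Lemma \ref{lem:P}. The coefficients are nonnegative, so $P_j(0)=\|P_j\|_\infty=1$. With all signs positive, $F_J(0)=J\phi(0)$, whereas $\|F_J\|_{W_{\infty,q}^\gamma}\sim J^{1/q}$. So the inclusion fails.

\medskip

\textbf{Proof for Statement (3).}
Here $\beta(1,q)=-n/q$. Let $\delta$ be the Dirac mass at the origin. The functions $S_j\delta$ are bounded in $L_1$, and \eqref{local} gives $VS_j\delta(x,\xi)=V\delta(x,\xi)=\phi(x)$ for $|\xi|\le2^j$. Letting $j\to\infty$, we see that the inclusion forces $\langle\cdot\rangle^{-n/q}\in L_q$. This means that $q=\infty$.

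\medskip

\textbf{Proof for Statement (4).}
Suppose that $q<2$ and $L_\infty\subset W_{\infty,q}^\beta$, where $\beta=n(1/2-1/q)$. Choose $v$ with $q\vee1<v<2$, and write $1/v=\lambda/q+(1-\lambda)/2$. H\"older's inequality in $\xi$ and Lemma \ref{lem:HY}(2) give
\[
\|g\|_{W_{\infty,v}^{\lambda\beta}}
\le\|g\|_{W_{\infty,q}^\beta}^\lambda\|g\|_{W_{\infty,2}}^{1-\lambda}
\lesssim\|g\|_\infty.
\]
Note that $-\lambda\beta=n(1/2-1/v')=\alpha(1,v')$. By \eqref{moyal} and H\"older's inequality,
\[
\|f\|_1=\sup_{\|g\|_\infty\le1}|\langle g,f\rangle|\lesssim\|f\|_{W_{1,v'}^{\alpha(1,v')}}
\qquad(f\in\mathscr S).
\]
Since $v'>2$, this contradicts what was shown for Statement (1). \qed

\begin{thebibliography}{99}

\bibitem{CKS} J. Cunanan, M. Kobayashi and M. Sugimoto, \emph{Inclusion relations between $L^p$-Sobolev and Wiener amalgam spaces}, J. Funct. Anal. 268 (2015), 239--254.

\bibitem{Fei} H. G. Feichtinger, \emph{Banach convolution algebras of Wiener type}, in: Functions, Series, Operators (Budapest, 1980), North-Holland, Amsterdam, 1983, 509--524.

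\bibitem{GS} Y. V. Galperin and S. Samarah, \emph{Time-frequency analysis on modulation spaces $M^{p,q}_m$, $0<p,q\le\infty$}, Appl. Comput. Harmon. Anal. 16 (2004), 1--18.

\bibitem{Goldberg} D. Goldberg, \emph{A local version of real Hardy spaces}, Duke Math. J. 46 (1979), 27--42.

\bibitem{Gro} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{GWYZ} W. Guo, H. Wu, Q. Yang and G. Zhao, \emph{Characterization of inclusion relations between Wiener amalgam and some classical spaces}, J. Funct. Anal. 273 (2017), 404--443; arXiv:1609.05276.

\bibitem{Jawerth} B. Jawerth, \emph{Some observations on Besov and Lizorkin--Triebel spaces}, Math. Scand. 40 (1977), 94--104.

\bibitem{KaMT} T. Kato, A. Miyachi and N. Tomita, \emph{Boundedness of multilinear pseudo-differential operators with symbols in the H\"ormander class $S_{0,0}$}, arXiv:2105.14667.

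\bibitem{KMT} M. Kobayashi, A. Miyachi and N. Tomita, \emph{Embedding relations between local Hardy and modulation spaces}, Studia Math. 192 (2009), 79--96.

\bibitem{KS} M. Kobayashi and M. Sugimoto, \emph{The inclusion relation between Sobolev and modulation spaces}, J. Funct. Anal. 260 (2011), 3189--3208.

\bibitem{Lu} Y. Lu, \emph{Sharp embedding between Wiener amalgam and some classical spaces}, arXiv:2211.05336.

\bibitem{Peetre} J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. 13 (1975), 123--130.

\bibitem{Rudin} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. 10 (1959), 855--859.

\bibitem{Rychkov} V. S. Rychkov, \emph{On a theorem of Bui, Paluszy\'nski, and Taibleson}, Proc. Steklov Inst. Math. 227 (1999), 280--292.

\bibitem{ST} M. Sugimoto and N. Tomita, \emph{The dilation property of modulation spaces and their inclusion relation with Besov spaces}, J. Funct. Anal. 248 (2007), 79--106.

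\bibitem{Toft} J. Toft, \emph{Continuity properties for modulation spaces, with applications to pseudo-differential calculus, I}, J. Funct. Anal. 207 (2004), 399--429.

\bibitem{Triebel} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\bibitem{Vybiral} J. Vyb\'iral, \emph{A new proof of the Jawerth--Franke embedding}, Rev. Mat. Complut. 21 (2008), 75--82.

\bibitem{WH} B. Wang and C. Huang, \emph{Frequency-uniform decomposition method for the generalized BO, KdV and NLS equations}, J. Differential Equations 239 (2007), 213--250.

\end{thebibliography}

\end{document}
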